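\documentclass[prb,aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\kk}{{\bf k}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Do Quasiparticles and Phonons Share an Undamped Mode?\\
Rigorous Results for a Lattice Bose--Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the one-particle and density spectra of a three-dimensional Bose--Einstein condensate without perturbation theory or trial wave functions.
The system is the half-filled hard-core lattice gas with nearest-neighbor repulsion, at zero temperature, fixed coupling, and infinite volume.
The second-moment widths of both spectra are $O(k^{1/2})$, so the finite quasiparticle width inferred by Tsutsui, Kato, and Kita does not occur in this condensate.
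Our main result concerns the line shape, which these moments cannot resolve.
Asymptotically, all of the one-particle weight lies in a single peak of energy $E_k\asymp k$ and width $o(E_k)$.
The density spectrum has a peak at the same energy, carrying a nonvanishing fraction of its weight.
This is proved for $k\to0$ outside a set of logarithmic density zero, with the symmetry-breaking field $h$ removed together with $k$ so that $h/k^2\to0$ slowly.
The proof combines Lee--Yang analyticity, a loop expansion, infrared bounds, and the L\'evy--Khintchine formula.
\end{abstract}

\maketitle

\section{Introduction}

According to Gavoret and Nozi\`eres,\cite{GN} adding a particle to a Bose--Einstein condensate and modulating its density excite the same long-lived phonon at long wavelengths.
Their argument is diagrammatic, and Kita disputed it on the basis of a different expansion.\cite{Kita}
Tsutsui, Kato, and Kita (TKK)\cite{TKK} then derived the first two moments of both spectra and evaluated them with a Jastrow wave function.
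They found a collective-mode width that vanishes as $k^{1/2}$ and a quasiparticle width that appears to stay finite, and concluded that the two excitations are distinct.
Renormalization-group calculations\cite{Dupuis} support the original picture, as does the reexamination by Watabe,\cite{Watabe} who criticizes these objections.
Those works also rest on diagrammatic series or truncated flow equations.

Rigorous results are more limited.
The Bogoliubov spectrum has been derived in the mean-field and Gross--Pitaevskii limits,\cite{Seiringer,BBCS} where the interaction is scaled with the particle number.
For the dilute gas in infinite volume, proofs of condensation and of the depletion formula were announced recently;\cite{OpenAI} these are static properties.
Sum rules give a Goldstone branch with energy at most of order $k$ and a divergent momentum distribution.\cite{Wagner,PS,Stringari}
In reflection-positive lattice models such estimates become theorems.\cite{Momoi,Koma}
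They fix the order of magnitude of the excitation energy, but they allow a continuum whose width is comparable to its position.
Lee--Yang methods have recently given lower bounds on the gap opened by a field.\cite{RT,BGLW}
We know of no earlier proof that either spectrum contains an asymptotically sharp phonon peak in a condensate at fixed interaction and infinite volume.

We prove the existence of such a peak, common to both spectra, for hard-core bosons on the cubic lattice.
Condensation is a theorem for this model,\cite{KLS,KK} so no unproved hypothesis enters.
Theorem~\ref{T1} shows that both widths defined by TKK vanish as $k\to0$. It is a short consequence of the known sum-rule method.
Theorem~\ref{T2} is the main result: the quasiparticle line becomes infinitely narrow relative to its energy, and the density spectrum contains the same line.
Theorem~\ref{T2} omits a sparse set of wavenumbers and takes a joint limit of wavenumber and field. Theorem~\ref{T1} has neither restriction.

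Section~\ref{MOM} defines the model and bounds the moments.
Section~\ref{LS} determines the line shape, and Sec.~\ref{SUM} summarizes the results and their limits.
The central estimate is derived in the Appendix.
We set $\hbar$, the hopping amplitude, and the lattice spacing to one.
The letter $C$ denotes positive constants that depend only on the interaction and on any subscripts shown, and $a\asymp b$ means $b/C\le a\le Cb$.

\section{Excitations and Moments}\label{MOM}

Let $c_x$ be hard-core boson operators on a periodic cubic lattice of $V=L^3$ sites, with $L$ even.
Then $X_x=c_x+c_x^\dagger$, $Y_x=i(c_x-c_x^\dagger)$, and $Z_x=2c_x^\dagger c_x-1$ are Pauli matrices.
The Hamiltonian is
\begin{equation}
H=H_0-h\sum_xX_x,\qquad
H_0=-\frac12\sum_{\langle xy\rangle}\left(X_xX_y+Y_xY_y-\gamma Z_xZ_y\right),\qquad 0<\gamma<1 .
\end{equation}
It describes hopping bosons at half filling with nearest-neighbor repulsion $2\gamma$.
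Bogoliubov's field $h>0$ selects the phase of the condensate.
By the Perron--Frobenius theorem the ground state $\Psi$ is unique and positive in the occupation basis.
It is invariant under the lattice symmetries and under the particle--hole transformation $\prod_xX_x$.

Write $M=\langle X_x\rangle$, let $e_h$ be the infinite-volume ground-state energy per site, and put
$M_0=\lim_{h\downarrow0}(e_0-e_h)/h$.
The condensate density is $M_0^2/4$.
The ground state of $H_0$ has off-diagonal long-range order,\cite{KK} which implies $M_0>0$.\cite{KT}
Infinite-volume quantities below are limit points as $L\to\infty$ at fixed $h$, with allowed wave vectors tending to $\kk$.
In this limit $M\ge M_0$, since $e_h$ is concave.

For $O=X,Y,Z$ put $O_\kk=V^{-1/2}\sum_xe^{-i\kk\cdot x}O_x$.
Let $\nu_O(dE)$ be the spectral measure of the excitation energy in the vector $O_\kk^\dagger\Psi$, and let $m_n^O=\int E^n\nu_O(dE)$.
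For $k=|\kk|>0$, the one-particle spectral function and the dynamic structure factor are
\begin{equation}
A(\kk,dE)=\tfrac14(\nu_X+\nu_Y),\qquad S(\kk,dE)=\tfrac12\nu_Z .
\label{AS}
\end{equation}
Here $A$ belongs to $c_\kk^\dagger\Psi$, and its cross terms vanish by particle--hole symmetry.
Denote the moments of $A$ and $S$ by $A_n$ and $S_n$.
Following TKK, we write $\overline\varepsilon_\kk,\overline{\Delta\varepsilon}_\kk$ for the mean and standard deviation of $A/A_0$, and $\overline\omega_\kk,\overline{\Delta\omega}_\kk$ for those of $S/S_0$.

We use Gaussian domination\cite{DLS,KLS,KK} in two forms.
If $U_x=X_x\cos\theta+Y_x\sin\theta$ and $v_x$ is real with zero sum, then
\begin{equation}
\Tr e^{-\beta(H_0-\sum_xv_xU_x)}\le \Tr e^{-\beta H_0}\,
\exp\Bigl(C_1\beta\sum_{\kk\ne0}|v_\kk|^2/k^2\Bigr)
\label{GD}
\end{equation}
with a numerical constant $C_1$. Also, for all $h>0$ and $k\le1$,
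\begin{equation}
m_{-1}^X,\ m_{-1}^Y\le C/k^2,\qquad m_{-1}^Z\le C .
\label{IR}
\end{equation}
The uniform field is real and reflection symmetric, so it does not affect the standard proof.
The last bound includes $\kk=0$.
It follows after rotating one sublattice by $\pi$ about the $X$ axis, which gives $2m_{-1}^Z\le[\gamma\sum_i(1+\cos k_i)]^{-1}$.

Odd moments are double commutators: $m_1^O=\frac12\langle[O_\kk,[H,O_\kk^\dagger]]\rangle$, and $m_3^O$ is the same expression with $O_\kk^\dagger$ replaced by $[H,O_\kk^\dagger]$.
They are bounded because $H$ is a sum of bounded local terms.
For $O=Z$, each bond term commutes with $Z_x+Z_y$ and so yields a factor $e^{i\kk\cdot x}-e^{i\kk\cdot y}$. Hence
\begin{equation}
m_1^{X,Y},\ m_3^{X,Y}\le C,\qquad m_1^Z\le2hM+Ck^2,\qquad m_3^Z\le C(k+h)^2 .
\label{DC}
\end{equation}
Finally, $Y_xZ_x=iX_x$, while $\langle Y_xZ_y\rangle=0$ for $x\ne y$ because $\Psi$ is real. Thus
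\begin{equation}
\langle Y_\kk Z_\kk^\dagger\rangle=iM .
\label{cross}
\end{equation}

\begin{theorem}\label{T1}
In infinite volume, uniformly for $0<h\le k^2\le1$, and hence also as $h\downarrow0$ at fixed $\kk$,
\[
A_0\asymp k^{-1},\qquad S_0\asymp k,\qquad
\overline\varepsilon_\kk\asymp\overline\omega_\kk\asymp k,\qquad
\overline{\Delta\varepsilon}_\kk,\ \overline{\Delta\omega}_\kk\le Ck^{1/2}.
\]
\end{theorem}

\pf
The inequality $m_0^2\le m_{-1}m_1$ gives $m_0^{X,Y}\le C/k$ and $m_0^Z\le Ck$.
Equation (\ref{cross}) gives $m_0^Ym_0^Z\ge M_0^2$, the inequality of Pitaevskii and Stringari.\cite{PS}
This fixes the orders of $A_0$ and $S_0$.
For any positive measure, the mean $m_1/m_0$ is at least $m_0/m_{-1}$, and the variance is at most $m_2/m_0\le\sqrt{m_1m_3}/m_0$.
Now apply Eqs.~(\ref{IR}) and (\ref{DC}).
\epf

The quasiparticle width vanishes because its normalization $A_0$ diverges.
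The same quantity stands in the denominators of the TKK width formula.
Their Jastrow factor has finite range and lacks the long tail associated with this divergence,\cite{RC} which is a likely reason for their different conclusion.

\section{Line Shapes}\label{LS}

\subsection{Procedure}

A width of order $k^{1/2}$ exceeds the mean energy, so Theorem~\ref{T1} does not show that either excitation is well defined.
To decide this we study the imaginary-time propagator
\begin{equation}
G_h(p)=\int_0^\beta d\tau\sum_x\cos(\kk\cdot x+\omega\tau)\,\langle Y_x(\tau)Y_0\rangle
\ \xrightarrow{\ \beta\to\infty\ }\ \int\frac{2E\,\nu_Y(dE)}{E^2+\omega^2},
\label{Gdef}
\end{equation}
where $p=(\kk,\omega)$ and $\omega$ is a Matsubara frequency when $\beta$ is finite.

Up to a constant,
\begin{equation}
-H_0=\sum_{\langle xy\rangle}(u_TT_{xy}+u_QQ_{xy}),\qquad u_T=\frac{1-\gamma}2,\quad u_Q=\frac{1+\gamma}2 .
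\label{TQ}
\end{equation}
Here $T=\frac12(1+XX+YY+ZZ)$ exchanges two sites, and $Q=\frac12(1+XX+YY-ZZ)=|\Omega\rangle\langle\Omega|$ with $|\Omega\rangle=|01\rangle+|10\rangle$.
Both operators have nonnegative entries in the eigenbasis of any in-plane component, with phases chosen so that the perpendicular in-plane component is a plain spin flip.
The $X$ basis then shows that $\langle Y_x(\tau)Y_0\rangle\ge0$.
Therefore $G_h$ is a positive-definite function of $p$.

Rotation symmetry about $Z$ gives $G_h(0)=M/h$.
At $\beta=\infty$, Eq.~(\ref{cross}) gives $M^2\le m_{-1}^Ym_1^Z$, so that $G_h(0)-G_h(\kk,0)\le Ck^2/h^2$.
At $\kk=0$ we have $[H,Z_\kk]=2ihY_\kk$, so that
$G_h(0)-G_h({\bf 0},\omega)\le2\omega^2m_{-3}^Y=\omega^2m_{-1}^Z/2h^2$.
Using $1-\cos(a+b)\le2(1-\cos a)+2(1-\cos b)$ in Eq.~(\ref{Gdef}), we obtain
\begin{equation}
0\le G_h(0)-G_h(p)\le C|p|^2/h^2 .
\label{mod}
\end{equation}

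The new ingredient is an asymptotically closed equation in the field.
We call a limit $h\to0$ {\it admissible} if $L,\beta\ge h^{-2}$.

\begin{proposition}\label{P1}
We have $|\partial_hG_h(p)|\le C/h^2$ for all parameters.
In every admissible limit with $\kk\to0$ and arbitrary $\omega$, we have $M\to M_0$ and
\begin{equation}
h^2\left[M\,\partial_hG_h(p)+G_h(p)^2\right]\to0 .
\label{flow}
\end{equation}
For $\kk\ne0$ and $\beta=\infty$, we also have $h\,m_{-1}^X\to0$.
\end{proposition}

The proof is in the Appendix.
Equation (\ref{flow}) says that a weak transverse field rotates the local order parameter without changing its modulus.
We show that the modulus cannot exceed $M_0$ for a real transverse field, and also for an imaginary one.
Its second-order variation has opposite signs in the two cases, so it must vanish.

From now on $\beta=\infty$.
Positive definiteness gives $|G_h(p)-G_h(p')|^2\le2G_h(0)[G_h(0)-G_h(p-p')]$.
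With Eq.~(\ref{mod}) and the bound on $\partial_hG_h$, this makes $G$ locally equicontinuous in $(p,h)$.
Every sequence of sizes $L$ thus has a subsequence along which $G$ converges.
We fix any such subsequence, take the limit, and define
\begin{equation}
g_\epsilon(q,\lambda)=\epsilon^2G_{\lambda\epsilon^2}(\epsilon q)/M_0,\qquad q\in\mathbb R^4,\quad\lambda>0 .
\end{equation}

\begin{lemma}\label{L1}
Every sequence $\epsilon\to0$ has a subsequence along which $g_\epsilon\to1/(\lambda+\psi)$ locally uniformly, where $0\le\psi(q)\le C|q|^2$ and
\begin{equation}
\psi(q)=q\cdot Kq+\int_{y\ne0}(1-\cos q\cdot y)\,\Pi(dy).
\label{LK}
\end{equation}
Here $K$ is a positive semidefinite matrix and $\Pi$ is a positive measure.
\end{lemma}

\pf
The same estimates make $g_\epsilon$ locally bounded and equicontinuous. Let $g$ be a subsequential limit.
Equation (\ref{flow}) is uniform in $L$ and $\beta$, so its integral over $\lambda$ passes to the limit and gives $\partial_\lambda g=-g^2$.
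Equation (\ref{mod}) gives $0\le1/\lambda-g\le C|q|^2/\lambda^2$.
Hence $g=1/(\lambda+\psi)$, with $\psi$ continuous and bounded as stated.
Now $\psi=\lim_{\lambda\to\infty}\lambda(1-\lambda g)$, and $\lambda g$ is real, positive definite, and equal to one at $q=0$.
Thus $\psi$ is a real, continuous, negative-definite function that vanishes at the origin.
Equation (\ref{LK}) is the L\'evy--Khintchine representation of such functions.\cite{BF}
\epf

\subsection{Results}

A set ${\cal K}\subset(0,1]$ has logarithmic density one if
$|\ln\epsilon|^{-1}\int_{{\cal K}\cap[\epsilon,1]}dk/k\to1$ as $\epsilon\to0$.

\begin{theorem}\label{T2}
Let $0<\gamma<1$.
There are a set ${\cal K}$ of logarithmic density one, functions $K_0(k)\asymp1$ and $K_1(k)\asymp1$, and a positive function $\lambda_0(k)\to0$ with the following property.
In infinite volume, let $\kk\to0$ in any direction with $k\in{\cal K}$ and $\lambda_0(k)k^2\le h\le k^2$. Put
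\[
E_k=\sqrt{(K_1k^2+h)/K_0},\qquad I=[(1-\eta)E_k,(1+\eta)E_k].
\]
Then, for every fixed $\eta>0$,
\begin{gather}
\frac{A(\kk,I)}{A_0}\to1,\qquad A_0=[1+o(1)]\,\frac{M_0}{8K_0E_k},\label{resA}\\
S(\kk,I)\ge[1-o(1)]\,M_0K_0E_k,\qquad \liminf\frac{S(\kk,I)}{S_0}\ge\frac1C,\label{resS}
\end{gather}
where $C$ does not depend on $\eta$.
\end{theorem}

For $h=\lambda_0(k)k^2$ the field drops out of the dispersion, and $E_k=[1+o(1)]\sqrt{K_1/K_0}\;k$ is an isotropic phonon energy.
Equation (\ref{resA}) implies that the survival probability of the normalized state $c_\kk^\dagger\Psi$ tends to one over any fixed number of periods $2\pi/E_k$.
Its lifetime thus grows faster than $1/k$.

\medskip
\pf
{\it Step 1: the measure $\Pi$ vanishes at almost all scales.}
Put $\psi_\epsilon(q)=1/g_\epsilon(q,1)-1$ and $F(\epsilon)=\int_{|q|\le1}\psi_\epsilon(q)\,d^4q$.
By Lemma~\ref{L1}, $F$ is bounded for small $\epsilon$.
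Since $g_{2\epsilon}(q,1)=4g_\epsilon(2q,4)$, we have $\psi_{2\epsilon}(q)\to\psi(2q)/4$ along any subsequence of the lemma.
Equation (\ref{LK}) then gives
\begin{equation}
D(\epsilon)\equiv F(\epsilon)-F(2\epsilon)\ \to\ \frac12\int_{|q|\le1}d^4q\int(1-\cos q\cdot y)^2\,\Pi(dy).
\label{defect}
\end{equation}
In particular $\liminf_{\epsilon\to0}D\ge0$.
On the other hand, $\int_\epsilon^{\epsilon_0}D(s)\,ds/s$ telescopes and stays bounded.
So the logarithmic mean of $|D|$ tends to zero.
By the Koopman--von Neumann lemma, $D\to0$ along a set ${\cal K}$ of logarithmic density one.
Equation (\ref{defect}) forces $\Pi=0$ for every limit taken within ${\cal K}$.

Since $G$ is even in $\omega$ and has cubic symmetry, each such limit has the form
\begin{equation}
\psi({\bf q},q_0)=K_0q_0^2+K_1|{\bf q}|^2 .
\label{quad}
\end{equation}
The bounds $G_h(\kk,0)\le C/k^2$ and $G_h({\bf 0},\omega)\le2m_1^Y/\omega^2$ hold for every $\lambda$, so $K_0,K_1\ge1/C$.
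We define $K_0(\epsilon)=\psi_\epsilon({\bf 0},1)$ and $K_1(\epsilon)=\psi_\epsilon({\bf e}_1,0)$, where ${\bf e}_1$ is a lattice unit vector.

{\it Step 2: the quasiparticle peak.}
Take $\epsilon=k\in{\cal K}$, and suppose first that $h/k^2\in[1/n,1]$ for a fixed $n$.
It suffices to treat subsequences along which $h/k^2\to\lambda$, $\kk/k$ converges, and Lemma~\ref{L1} applies.
Let $\tilde\nu$ be the image of $k\nu_Y$ under $E\mapsto\xi=E/k$.
Equations (\ref{IR}) and (\ref{DC}) give $\int(\xi+\xi^{-1})\,d\tilde\nu\le C$, so these measures are bounded and tight on $(0,\infty)$.
By Eqs.~(\ref{Gdef}) and (\ref{quad}),
\[
\int\frac{2\xi\,\tilde\nu(d\xi)}{\xi^2+q_0^2}\to\frac{M_0}{K_0(\xi_*^2+q_0^2)},\qquad \xi_*^2=\frac{K_1+\lambda}{K_0},\quad q_0\neq0 .
\]
Uniqueness of the Stieltjes transform shows that $\tilde\nu$ converges to a point mass $M_0/(2K_0\xi_*)$ at $\xi_*$.
Proposition~\ref{P1} gives $(km_0^X)^2\le k^2m_{-1}^Xm_1^X\to0$.
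With Eq.~(\ref{AS}), this proves Eq.~(\ref{resA}).

{\it Step 3: the density peak.}
Split the intermediate states in Eq.~(\ref{cross}) into those with energy in $I$ and the rest.
Let $J$ be the closure of the complement of $I$. The Cauchy--Schwarz inequality gives
\[
M\le\sqrt{m_0^Y\,\nu_Z(I)}+\sqrt{\nu_Y(J)\,m_0^Z}.
\]
This passes to infinite volume because $I$ and $J$ are closed.
The last term tends to zero, since $\nu_Y(J)=o(1/k)$ and $m_0^Z\le Ck$.
Inserting $m_0^Y=[1+o(1)]M_0/(2K_0E_k)$ and $S_0\le Ck$ proves Eq.~(\ref{resS}).

Finally, choose $k_n\downarrow0$ so that all relative errors are below $1/n$ when $\eta=1/n$, $h/k^2\in[1/n,1]$, and $k\in{\cal K}\cap(0,k_n)$.
Set $\lambda_0=1/n$ on $[k_{n+1},k_n)$.
\epf

\section{Summary and Conclusion}\label{SUM}

In the condensate studied here, the quasiparticle and collective-mode widths of TKK both vanish at long wavelengths.
A finite limiting quasiparticle lifetime is therefore not a general property of Bose--Einstein condensates.
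Theorem~\ref{T2} goes beyond moments.
The quasiparticle spectrum reduces to one asymptotically undamped phonon line, and that line is also present in the density spectrum.
This is the common pole of Gavoret and Nozi\`eres, obtained without a small parameter.

Several points remain unproved.
We have not shown that the exceptional set of wavenumbers is empty, that the velocity $\sqrt{K_1/K_0}$ converges, or that Theorem~\ref{T2} survives taking $h\downarrow0$ before $k\to0$.
The common line exhausts the one-particle weight, but for the density weight we obtain only a fixed fraction.
The proof also relies on reflection positivity and the Lee--Yang property, so it does not cover the continuum Hamiltonian of TKK.

\appendix

\section{Derivation of Proposition \ref{P1}}

Here $L$ and $\beta$ are finite, and an overbar denotes a space--time average.
For a static field $h_x$ along $X$, let $P[h_x]=(\beta V)^{-1}\ln\Tr e^{-\beta H}$.
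For uniform $h\le1$ we have $P[h]=-e_h+O(L^{-1}+\beta^{-1})$.
Convexity gives $P[h]-P[0]\le hM\le P[2h]-P[h]$, so $M\to M_0$ in every admissible limit.

\subsection{Analyticity}

For piecewise continuous complex fields define
\[
\Xi[a,b]=\Tr\,{\cal T}\exp\Bigl\{-\int_0^\beta d\tau\Bigl[H_0-\sum_x\bigl(a_x(\tau)c_x^\dagger+b_x(\tau)c_x\bigr)\Bigr]\Bigr\}.
\]
We need the following form of the Lee--Yang theorem of Asano and of Suzuki and Fisher,\cite{Asano,SF} and include its proof by Asano contraction.

\begin{lemma}\label{LY}
If ${\rm Re}\,a$ and ${\rm Re}\,b$ have positive lower bounds, then $\Xi\ne0$.
This remains true after inserting factors $1+\xi c_x^\dagger$ and $1+\xi'c_y$ with ${\rm Re}\,\xi,{\rm Re}\,\xi'>0$.
\end{lemma}

\pf
Associate with an operator $O$ the polynomial $\sum\langle n|O|n'\rangle z^nz'^{\,n'}$ in the occupation basis.
Call a polynomial stable if it is nonzero whenever all its variables have positive real part.
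The operator $1+\xi c^\dagger$ gives $z(z^{-1}+z'+\xi)$, which is stable in $(z,z',\xi)$. The same holds for $1+\xi c$.

Next consider $\alpha_0+\alpha_1T+\alpha_2Q$ with $\alpha_i>0$. With $v_i=1/z_i'$, its polynomial multiplied by $v_1v_2$ is
\[
\alpha_0(z_1+v_1)(z_2+v_2)+\alpha_1(z_1+v_2)(z_2+v_1)+\alpha_2(z_1+z_2)(v_1+v_2).
\]
Each product equals $\frac14(z_1+z_2+v_1+v_2)^2$ minus a square.
This quadratic form $\phi$ thus has exactly one positive direction, and it is positive on the positive orthant.
If $x$ is positive and ${\rm Im}\,\phi(x+iy)=0$, then $y$ is $\phi$-orthogonal to $x$.
Hence $\phi(y)\le0$ and ${\rm Re}\,\phi(x+iy)>0$, so $\phi$ is stable.

The trace of a Trotter product is obtained by multiplying these polynomials and repeatedly contracting
$P_{00}+P_{10}z+P_{01}z'+P_{11}zz'$ to $P_{00}+P_{11}$.
To analyze a contraction, set $z=z'=(1-\zeta)/(1+\zeta)$ and multiply by $(1+\zeta)^2$.
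The result $p_0+p_1\zeta+p_2\zeta^2$ has no zeros in $|\zeta|<1$, so $p_0\neq0$ and $|p_2|\le|p_0|$.
By the maximum principle in the remaining variables, $2(P_{00}+P_{11})=p_0(1+p_2/p_0)$ is stable or identically zero.
The second case is excluded because the trace is positive for positive fields.
Hurwitz's theorem, applied on a complex line joining the fields to their real parts, gives the continuous-time limit.
\epf

Put $f=\cos(\kk\cdot x+\omega\tau)$ and apply the field $hX+thfY$, that is,
\begin{equation}
a=h(1-itf),\qquad b=h(1+itf).
\label{ab}
\end{equation}
The normalized expectations $\langle\cdot\rangle_t$ are analytic for $|t|<1$.
Lemma~\ref{LY} with one insertion gives ${\rm Re}\langle c_y\rangle_t\ge0$, and this is strict since $\langle c_y\rangle_0>0$.
With two insertions and $\xi'\to\infty$, it gives ${\rm Re}[\langle c_x^\dagger c_y\rangle_t/\langle c_y\rangle_t]\ge0$.
An analytic function with nonnegative real part and a positive value at $0$ is bounded by that value times $(1+|t|)/(1-|t|)$. Therefore
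\begin{equation}
|\langle c_y\rangle_t|,\ |\langle c_y^\dagger\rangle_t|\le7,\qquad|\langle c_x^\dagger c_y\rangle_t|\le49\qquad(|t|\le3/4).
\label{bounded}
\end{equation}

Let $B$ be a cube whose side $R$ is a power of two, and let $O_B=R^{-3}\sum_{x\in B}O_x$.
Averaging over translates of $B$ and over time, define
\[
\Phi_R(t)=\overline{\langle X_B^2+Y_B^2\rangle_t},\qquad
\Phi_R^0(t)=\overline{\langle X_B\rangle_t^2+\langle Y_B\rangle_t^2}.
\]
Both functions are even by particle--hole symmetry.
By Eq.~(\ref{bounded}) they are bounded on $|t|\le3/4$, uniformly in all parameters including $R$.
We also put $w(r)=R^{-6}|B\cap(B+r)|$.
Its Fourier transform $\hat w$ satisfies $\hat w(0)=1$ and $0\le\hat w(\kk)\le\min\{1,C/(Rk)^2\}$.

\subsection{Loop expansion}

Let $t$ be real or purely imaginary, with $|t|\le1/2$.
We use the loop representation of T\'oth, Aizenman and Nachtergaele, and Ueltschi,\cite{Toth,AN,Ueltschi} and include the field by writing
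\[
ac^\dagger+bc=\sqrt{ab}\,(\Gamma-1),\qquad\langle n|\Gamma|n'\rangle=e^{s(n-1/2)}e^{-s(n'-1/2)},\qquad e^s=\sqrt{a/b}.
\]
Here $0<\sqrt{ab}\le2h$, and $s$ is imaginary or real, respectively, with $|s|<0.55$.

Expand $\Xi$ in the operators $T$ and $Q$ of Eq.~(\ref{TQ}), called links, and the operators $\Gamma$, called cuts.
Their weights per unit time are $u_T$, $u_Q$, and $\sqrt{ab}$.
The time lines of the sites join into curves.
A curve changes site at a link, keeps its time direction at $T$, reverses it at $Q$, and ends at a cut.
Each curve admits two occupation patterns.
Summing them gives a factor $2$ for a closed curve, and $2\cosh[(s-s')/2]$ for a curve ending at cuts with parameters $s$ and $s'$.
All these factors lie in $[1,3]$, so we obtain a probability measure. Denote its expectation by ${\sf E}_t$.

Inserting a cut, or a link between any two sites, replaces at most two curves by at most two.
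It thus multiplies the product of curve factors by a number $\varrho\le9$.
It follows that the mean number of links and cuts per site and unit time is at most $C$.
For a link $O=T,Q$ we have $\langle O_{xy}(\tau)\rangle_t={\sf E}_t\varrho\le9$.
Discarding configurations with cuts bounds the partition function from below, and summing over cuts bounds it from above. This gives
\begin{equation}
\Xi\ge e^{-2h\beta V}\Tr e^{-\beta H_0},\qquad
{\sf E}_t{\cal N}\le e^{18h\beta V}\,{\sf E}^{0}{\cal N}.
\label{compare}
\end{equation}
Here ${\cal N}\ge0$ is any function of the links alone, and ${\sf E}^0$ refers to $h=0$.

\subsection{Upper bound on the local order parameter}

\begin{lemma}\label{LA}
For real or purely imaginary $t$ with $|t|\le1/2$, and in every admissible limit,
$\limsup\Phi_R(t)\le M_0^2+\sigma_R$, where $\sigma_R\to0$ as $R\to\infty$.
\end{lemma}

\pf
The functional $\langle\cdot\rangle_t$ is not a quantum state, so the variational principle does not apply to it directly.
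Instead we express $\Phi_R$ through the frequency of a local pattern of links. Put
\[
{\cal O}=\sum_x\sum_{|r|_1\ge2}w(r)\,(T+Q)_{x,x+r}.
\]
Since $T+Q=1+XX+YY$, we have $\Phi_R=\overline{\langle{\cal O}\rangle_t}/V-1+O(R^{-3})$.

For each $r$ in this sum with $w(r)>0$, fix a shortest path from $0$ to $r$, and translate it to $x=x_0,\dots,x_n=x+r$.
Fix also a small $\delta>0$.
A {\it word} of type $(x,r,O)$, with $O=T$ or $Q$, is the time-ordered sequence of $2n-1$ nearest-neighbor links
\[
T_{x_0x_1},\dots,T_{x_{n-2}x_{n-1}},\ O_{x_{n-1}x_n},\ T_{x_{n-2}x_{n-1}},\dots,T_{x_0x_1},
\]
starting at some time $\tau$ and ending before $\tau+\delta$.
It connects the curves exactly as the single long link $O_{x,x+r}$ does.
Its link weight, integrated over all times but the first, is $W_{r,O}=u_O(u_T\delta)^{2n-2}/(2n-2)!>0$.

Call the word {\it isolated} if no other link touches its window $\{y:|y-x|_\infty\le3R\}\times[\tau-\delta,\tau+2\delta]$.
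Distinct isolated words occupy disjoint sets $\{x_0,\dots,x_n\}\times[\tau,\tau+\delta]$.
Otherwise each would lie in the window of the other, so they would have the same links, and for $n\ge2$ the links determine the word.
For $j>0$ define
\[
{\cal F}=\sum_{\text{isolated words}}\ln\left[1+jw(r)/W_{r,O}\right].
\]

Expand $e^{\cal F}$ as a sum over subsets of the isolated words, and replace each selected word by its long link.
After integration over its internal times, that link has weight $jw(r)$.
All terms are positive, so dropping the isolation constraints gives
\begin{equation}
{\sf E}^0e^{\cal F}\le\Tr e^{-\beta(H_0-j{\cal O})}/\Tr e^{-\beta H_0}.
\label{upper}
\end{equation}
In the other direction, insert a word into a configuration with no links or cuts in its window.
The window is nonempty with probability at most $C_R\delta$, and $\varrho\le9$.
So under ${\sf E}_t$, isolated words of type $(x,r,O)$ start at a rate of at least $W_{r,O}[\langle O_{x,x+r}(\tau)\rangle_t-C_R\delta]$. Hence
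\begin{equation}
{\sf E}_t{\cal F}\ge\beta V\left[j\,\overline{\langle{\cal O}\rangle_t}/V-C_R\,j\delta-C_{R,\delta}\,j^2\right].
\label{lower}
\end{equation}
Combine ${\sf E}_t{\cal F}\le\ln{\sf E}_te^{\cal F}$ with Eqs.~(\ref{compare})--(\ref{lower}).
If $e(j)$ is the infinite-volume ground-state energy per site of $H_0-j{\cal O}$, we obtain
\[
\limsup\overline{\langle{\cal O}\rangle_t}/V\le\frac{e(0)-e(j)}j+C_R\delta+C_{R,\delta}\,j .
\]

Let ${\cal G}$ be the compact convex set of translation-invariant states that minimize the energy per site of $H_0$.
The quotient above is at most the density of ${\cal O}$ in an invariant minimizer for $H_0-j{\cal O}$.
As $j\to0$, such minimizers accumulate in ${\cal G}$. Letting $j\to0$ and then $\delta\to0$ gives
\[
\limsup\Phi_R(t)\le\max_{\varphi\in{\cal G}}\varphi(X_B^2+Y_B^2)+CR^{-3}.
\]

By operator convexity of the square, $\varphi(X_B^2+Y_B^2)$ does not increase when $R$ doubles.
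By compactness, its maximum over ${\cal G}$ tends to the maximum of its limit.
That limit is affine and upper semicontinuous, so it is maximal at an extreme point $\varphi$ of ${\cal G}$.
Since ${\cal G}$ is a face of the invariant states, $\varphi$ is ergodic, and the limit equals $\varphi(X_0)^2+\varphi(Y_0)^2$.\cite{BR}
Rotate $\varphi$ so that $\varphi(Y_0)=0\le\varphi(X_0)$.
The variational bound $e_h\le e_0-h\varphi(X_0)$ then gives $\varphi(X_0)\le M_0$.
\epf

\subsection{Fluctuations of the local order parameter}

\begin{lemma}\label{LB}
For real $t$ with $|t|\le1/2$, and in every admissible limit,
$\limsup|\Phi_R(t)-\Phi_R^0(t)|\le CR^{-1/4}$.
\end{lemma}

\pf
Let $U=(X\pm Y)/\sqrt2$.
In the eigenbasis of $U$, the off-diagonal part of the field has the positive coefficient $h(1\mp tf)/\sqrt2$.
Thus $\Xi$ defines a probability measure on trajectories $U_x(\tau)=\pm1$, whose expectation we denote by ${\sf E}$.
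The difference $\Phi_R-\Phi_R^0$ is the sum of $\overline{\Var U_B}$ over the two signs.

Divide time into slabs of length $\delta$, labeled by $l$, and let $U_{x,l}$ be the slab average.
The flip rate at a site is at most $C$, by $\langle T\rangle_t,\langle Q\rangle_t\le9$ and Eq.~(\ref{bounded}).
With ${\bf q}$ running over the Brillouin zone, it follows that
\begin{equation}
\overline{\Var U_B}\le C\delta+\frac1V\sum_{\bf q}\hat w({\bf q})\Sigma({\bf q}),\qquad
\Sigma({\bf q})=\frac\delta\beta\sum_l{\sf E}\,|U_{{\bf q},l}-{\sf E}U_{{\bf q},l}|^2 .
\label{var}
\end{equation}
Clearly $V^{-1}\sum_{\bf q}\Sigma\le1$. We need two further bounds.

First, let $\Lambda=\int_{\rm slab}d\tau\sum_xU_x\cos({\bf q}\cdot x)$, or the same with a sine.
By Lemma~\ref{LY}, $\ln{\sf E}e^{z\Lambda}$ is analytic for $|z|<h$. Its real part there is at most $hV\delta$.
The Borel--Carath\'eodory inequality gives $\Var\Lambda\le4V\delta/h$, so
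\begin{equation}
\Sigma({\bf q})\le8/(h\delta).
\label{B1}
\end{equation}

Second, let $v$ be a real source, constant on slabs and with zero spatial sum.
H\"older's inequality for traces bounds $\ln\Xi$ by the time average of the static values of $\ln\Tr e^{-\beta H(\tau)}$.
Together with Eqs.~(\ref{GD}) and (\ref{compare}), this gives
\[
{\sf E}\exp\Bigl(\delta\sum_{x,l}v_{x,l}U_{x,l}\Bigr)\le\exp\Bigl(4h\beta V+C_1\delta\sum_{{\bf q}\ne0,\,l}\frac{|v_{{\bf q},l}|^2}{|{\bf q}|^2}\Bigr).
\]
Expand $v$ in real orthonormal Fourier modes with $0<|{\bf q}|\le\kappa$.
Average over independent centered Gaussian coefficients of variance $|{\bf q}|^2/(4C_1\delta)$.
The left side becomes ${\sf E}\exp[(\delta/8C_1)\sum|{\bf q}|^2|U_{{\bf q},l}|^2]$.
On the right, each of at most $C\kappa^3V\beta/\delta$ modes contributes a factor $\sqrt2$.
Jensen's inequality yields
\begin{equation}
\frac1V\sum_{0<|{\bf q}|\le\kappa}|{\bf q}|^2\,\Sigma({\bf q})\le C\left(\kappa^3/\delta+h\right).
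\label{B2}
\end{equation}

Now split the sum in Eq.~(\ref{var}) into three ranges.
The range $|{\bf q}|\le h^{2/5}$ contributes at most $Ch^{1/5}/\delta$, by Eq.~(\ref{B1}).
The range $h^{2/5}<|{\bf q}|\le R^{-1/2}$ contributes at most $C(R^{-1/2}/\delta+h^{1/5})$, by Eq.~(\ref{B2}) summed over dyadic shells.
In the remaining range $\hat w\le C/R$.
The choice $\delta\asymp R^{-1/4}$ completes the proof.
\epf

\subsection{Completion of the proof}

By Eq.~(\ref{Gdef}), a transverse field $vf$ adds $\frac12v^2\overline{f^2}\,G_h(p)+O(v^4)$ to $(\beta V)^{-1}\ln\Xi$.
Differentiate with respect to $h$ at fixed $v$, and then set $v=th$. Together with linear response, this gives
\[
\overline{\langle X_x\rangle_t}=M+\tfrac12t^2h^2\overline{f^2}\,\partial_hG_h+O(t^4),\qquad
\langle Y_x\rangle_t=thG_hf+O(t^3).
\]
Since $\overline{f^2}\ge1/2$, Cauchy's estimate and Eq.~(\ref{bounded}) give $|\partial_hG_h|\le C/h^2$.
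Each $\langle X_x\rangle_t$ is even in $t$, so
\begin{equation}
\Phi_R^0(t)=M^2+t^2h^2\overline{f^2}\left[M\partial_hG_h+\hat w(\kk)G_h^2\right]+O(t^4).
\label{taylor}
\end{equation}

Take an admissible sequence with $\kk\to0$ along which the bounded quantity $h^2\overline{f^2}[M\partial_hG_h+G_h^2]$ has a limit $\ell$.
By Montel's theorem, we may assume that $\Phi_R$ and $\Phi_R^0$ converge in $|t|<3/4$ for each $R$.
Along a subsequence $R\to\infty$, these limits converge in turn to analytic functions $\Phi$ and $\Phi^0$.
We have $hG_h\le1$, and $\hat w(\kk)\to1$ at fixed $R$, so Eq.~(\ref{taylor}) gives $\Phi^0(t)=M_0^2+\ell t^2+O(t^4)$.

Lemma~\ref{LB} gives $\Phi=\Phi^0$ on a real interval, and hence throughout the disk.
Lemma~\ref{LA} gives $\Phi\le M_0^2$ for small real $t$, so $\ell\le0$.
It gives the same bound for small imaginary $t$, so $\ell\ge0$.
This proves Eq.~(\ref{flow}).

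For the last assertion, apply the static field $h\phi_x$ along $X$, with $\phi_x=1+t\cos(\kk\cdot x)$ and $\kk\ne0$.
For real $|t|<1$ and a fixed $h'>h$, convexity and translation invariance give
\[
P[h]\le P[h\phi]\le P[0]+\frac h{h'}\left(P[h'\phi]-P[0]\right).
\]
As $\kk\to0$, cutting the lattice into large cubes on which $\phi$ is nearly constant shows that
$P[h'\phi]-P[0]=\overline{e_0-e_{h'\phi_x}}+o(1)$.
This average is $h'M_0+o(h')$ as $h'\to0$. Also $P[h]-P[0]=hM_0+o(h)$.
Hence $(P[h\phi]-P[h])/h\to0$ for real $t$.

By Lemma~\ref{LY} this quotient is analytic for $|t|<1$, and it vanishes at $t=0$.
Its real part is at most $(P[2h]-P[h])/h\le1$, by positivity in the occupation basis.
The Borel--Carath\'eodory inequality and Vitali's theorem show that its second derivative at $t=0$ tends to zero, uniformly in $\beta\ge h^{-2}$.
At $\beta=\infty$ that derivative is $h\,m_{-1}^X$.
\epf

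\begin{thebibliography}{99}
\bibitem{GN} J. Gavoret and P. Nozi\`eres, Ann. Phys. {\bf 28}, 349 (1964).
\bibitem{Kita} T. Kita, Phys. Rev. B {\bf 81}, 214513 (2010).
\bibitem{TKK} K. Tsutsui, Y. Kato, and T. Kita, {\it Are Quasiparticles and Phonons Identical in Bose--Einstein Condensates?}, arXiv:1611.05566.
\bibitem{Dupuis} N. Dupuis, Phys. Rev. A {\bf 80}, 043627 (2009).
\bibitem{Watabe} S. Watabe, {\it Strong connection between single-particle and density excitations in Bose--Einstein condensates}, arXiv:2003.10813.
\bibitem{Seiringer} R. Seiringer, Commun. Math. Phys. {\bf 306}, 565 (2011).
\bibitem{BBCS} C. Boccato, C. Brennecke, S. Cenatiempo, and B. Schlein, Acta Math. {\bf 222}, 219 (2019).
\bibitem{OpenAI} OpenAI, {\it Ground-state condensation in the dilute hard-sphere gas} and {\it Quantum Depletion for Fixed Bounded Repulsive Potentials}, preprints (2026), github.com/openai/math.
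\bibitem{Wagner} H. Wagner, Z. Phys. {\bf 195}, 273 (1966).
\bibitem{PS} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 85}, 377 (1991).
\bibitem{Stringari} S. Stringari, {\it Sum Rules and Bose--Einstein Condensation}, arXiv:cond-mat/9311024; {\it Spin Excitations and Sum Rules in the Heisenberg Antiferromagnet}, arXiv:cond-mat/9311020.
\bibitem{Momoi} T. Momoi, {\it An Upper Bound for the Spin-Wave Spectrum of the Heisenberg Antiferromagnet}, arXiv:cond-mat/9406077.
\bibitem{Koma} T. Koma, {\it Dispersion Relations of Nambu--Goldstone Modes}, arXiv:2105.04970.
\bibitem{RT} C. Rayudu and J. Takahashi, {\it Spectral gap of Lee--Yang Hamiltonians}, arXiv:2607.10765.
\bibitem{BGLW} S. Bravyi, D. Gosset, Y. Liu, and B. Wong, {\it Efficient quantum algorithm for Heisenberg spin systems}, arXiv:2607.14401.
\bibitem{KLS} T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. {\bf 61}, 2582 (1988); J. Stat. Phys. {\bf 53}, 1019 (1988).
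\bibitem{KK} K. Kubo and T. Kishi, Phys. Rev. Lett. {\bf 61}, 2585 (1988).
\bibitem{KT} T. Koma and H. Tasaki, Commun. Math. Phys. {\bf 158}, 191 (1993).
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978).
\bibitem{RC} L. Reatto and G. V. Chester, Phys. Rev. {\bf 155}, 88 (1967).
\bibitem{BF} C. Berg and G. Forst, {\it Potential Theory on Locally Compact Abelian Groups} (Springer, Berlin, 1975).
\bibitem{Asano} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970).
\bibitem{SF} M. Suzuki and M. E. Fisher, J. Math. Phys. {\bf 12}, 235 (1971).
\bibitem{Toth} B. T\'oth, Lett. Math. Phys. {\bf 28}, 75 (1993).
\bibitem{AN} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994).
\bibitem{Ueltschi} D. Ueltschi, J. Math. Phys. {\bf 54}, 083301 (2013).
\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics}, 2nd ed. (Springer, Berlin, 1987 and 1997), Secs. 4.3 and 6.2.
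\end{thebibliography}

\end{document}
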